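\documentclass[11pt, letterpaper, notitlepage, oneside]{article}

\usepackage{palatino}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\FI}{\mathrm{FI}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FIW}{\FI_{\W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{existenceintro}{Theorem \ref{Existence}}
\newtheorem*{rangeintro}{Theorem \ref{Range}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Character polynomials of $\FIW$--modules by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson proved that, for each family $\W_n$ of classical Weyl groups, the characters of a finitely generated $\FIW$--module in characteristic zero are eventually given by one polynomial in the signed cycle counts. We give a short, self-contained proof. It uses averages over subgroups and one combinatorial lemma, and needs no representation stability, Noetherian property, resolutions, or formulas for irreducible characters.

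We recover Wilson's degree bound in all types, and in types A and B/C we recover the stable range $n\geq s+d$, where $d$ bounds the weight and $s$ the stability degree. In type D we show by example that this range is false as stated. We prove the range $n\geq s+d+2$ instead, and show that the constant $2$ cannot be lowered.
\end{abstract}

\setcounter{tocdepth}{2}
{\small \tableofcontents}

\section{Introduction}

Let $\W_n$ be the symmetric group $S_n$, the group $B_n$ of signed permutations, or the subgroup $D_n\subseteq B_n$ of elements with an even number of sign changes. Extending the work of Church--Ellenberg--Farb \cite{CEF} on $S_n$, Wilson \cite{FIW1,FIW2} introduced $\FIW$--modules to organize sequences of $\W_n$--representations. In this paper we give an elementary proof of her main theorem on their characters \cite[Theorems 4.6 and 4.16]{FIW2}. Throughout, $k$ is a field of characteristic zero.

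\begin{existenceintro}{\bf (Existence of character polynomials).}
If $V$ is an $\FIW$--module over $k$ finitely generated in degree $\leq d$, then exactly one character polynomial $F_V$ agrees with the character of $V_n$ for all large $n$. Its degree is at most $d$.
\end{existenceintro}

Here is the idea, for $S_n$ and $B_n$. The space $V_n$ has a basis of vectors that each involve at most $d$ letters, so the trace of $w$ is a sum of functions that each read at most $d$ values of $w$. We show that a class function of this kind is determined by its inner products with the character polynomials of degree $\leq d$. For the character of $V_n$ these inner products are given by traces on spaces of coinvariants, and these spaces stabilize because their dimensions are eventually nonincreasing. We take $F_V$ to be the polynomial with the same stable inner products.

\subsection{$\FIW$--modules and finite generation}

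\begin{defn}{\bf (The categories $\FIW$).}
Write $\bn=\{\pm1,\ldots,\pm n\}$ for $n\geq0$. These sets are the objects of three categories $\FI_A\subseteq\FI_D\subseteq\FI_{BC}$. The morphisms of $\FI_{BC}$ are the injections that commute with negation. The category $\FI_D$ omits the bijections with an odd number of sign changes, and $\FI_A$ keeps only the maps that preserve signs. The automorphism groups of $\bn$ in $\FI_A$, $\FI_D$, $\FI_{BC}$ are $S_n$, $D_n$, $B_n$. We write $I_n:\bn\to\mathbf{n+1}$ for the inclusion.
\end{defn}

\begin{defn}{\bf (Modules; Finite generation).}
An \emph{$\FIW$--module} is a functor $V$ from $\FIW$ to $k$--vector spaces, written $\bn\mapsto V_n$ and $f\mapsto f_*$. It is \emph{finitely generated in degree $\leq d$} if there are finitely many vectors $v$ in $V_0,\ldots,V_d$ whose images $f_*v$ span every $V_n$.
\end{defn}

\subsection{Character polynomials and the stable range}

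A signed permutation $w$ induces a permutation of the \emph{letters} $[n]=\{1,\ldots,n\}$. A cycle of this permutation is \emph{positive} or \emph{negative} according as $w$ makes an even or odd number of sign changes along it. Let $X_r(w)$ and $Y_r(w)$ count the positive and negative $r$--cycles. A \emph{character polynomial} is an element of $k[X_1,Y_1,X_2,Y_2,\ldots]$, graded by $\deg X_r=\deg Y_r=r$. In type A the variables $Y_r$ are omitted.

The same argument gives the stable range. The terms in the next statement are defined in Section \ref{SectionBackground}.

\begin{rangeintro}{\bf (The stable range).}
Let $V$ be a finitely generated $\FIW$--module over $k$ of weight $\leq d$. Then $\deg F_V\leq d$.
\begin{enumerate}
\item In types A and B/C, if $V$ has stability degree $\leq s$, then $F_V$ is the character of $V_n$ for all $n\geq s+d$.
\item In type D, if $\Ind_D^{BC}V$ has stability degree $\leq s$, then $F_V$ is the character of $(\Ind_D^{BC}V)_n$ for all $n\geq s+d$, and of $V_n$ for all $n\geq s+d+2$.
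\end{enumerate}
\end{rangeintro}

\noindent{\bf A correction in type D. \quad} Part 2 differs from \cite[Theorem 4.16]{FIW2}, which asserts the conclusion for $V_n$ also at $n=s+d$ and $n=s+d+1$. The assertion can fail at both values, as we show in Section \ref{SectionExamples}. The proof in \cite{FIW2} identifies $V_n$ with $(\Ind_D^{BC}V)_n$ whenever $n$ exceeds the degree of generation \cite[Theorem 2.10]{FIW2}, and Example \ref{SharpExample} shows that this identification can fail too. We replace it with Lemma \ref{Unit}. The statement for large $n$ is unaffected.

\subsection{Relationship to earlier work}

\noindent{\bf Proofs through irreducible representations. \quad} Church--Ellenberg--Farb \cite[Theorem 3.3.4]{CEF} and Wilson \cite{FIW1,FIW2} first use branching rules to prove that the multiplicities of the irreducible constituents stabilize. They then apply a polynomial formula for each irreducible character. We take from these papers the notions of weight and stability degree, the use of coinvariants, and Wilson's strategy of reaching type D by induction to $\FI_{BC}$. Our proof omits both the stability theorem and the character formulas. Accordingly it does not yield the explicit formulas of \cite[Theorem 4.11]{FIW2}.

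\medskip
\noindent{\bf Proofs through resolutions. \quad} The shortest earlier derivation that we know is Casto's \cite[Theorem 2.2]{Casto}, which covers wreath products and so types A and B/C. It computes the characters of projective modules, and then invokes the finite injective resolutions of Gan--Li \cite{GLCoinduction}, due in type A to Sam--Snowden \cite{SS}. Gan and Li's construction rests on the Noetherian property and on the injectivity of projective modules, which they prove by analyzing a coinduction functor. Casto also obtains a stable range in terms of generation and relation degrees, which we do not address.

\medskip
\noindent{\bf Local functions and inner products. \quad} Several of our ingredients are known. Sums of functions that read few values of a permutation were studied by Ellis--Friedgut--Pilpel \cite{EFP}, following Diaconis, and we borrow the term \emph{local} from Hamaker--Rhoades \cite{HR}. In type A, Lemma \ref{Key} is equivalent to the fact that local class functions are polynomials in the short cycle counts, which Hamaker and Rhoades obtain from the classical character polynomials. Campion Loth--Levet--Liu--Sundaram--Yin \cite{CLLSY} study such functions on colored permutation groups, and conjugating partial permutations is a standard device in both of these works. The stability of inner products of character polynomials is due to Church--Ellenberg--Farb \cite{CEFPoints}. Gadish \cite[Corollary 4.7]{Gadish} generalized it and stressed its central role. Dimension counts like the one in Lemma \ref{Basic}(b) appear in Gan--Li \cite{GLEI}.

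Our contribution is to combine these ideas into a direct proof, to derive the stable range from an identity of polynomials, and to correct the range in type D.

\section{Background}\label{SectionBackground}

From now on $G_n$ denotes $S_n$ or $B_n$. Two elements of $G_n$ are conjugate exactly when they have the same counts $X_r,Y_r$. For $g\in G_a$ and $h\in G_m$, the element $g\oplus h\in G_{a+m}$ acts by $g$ on the first $a$ letters and by $h$ on the last $m$.

\subsection{Weight, coinvariants, and stability degree}

Irreducible representations enter our proof only through the definition of weight. We recall their construction; see \cite[Chapter 5]{GP} and \cite[Section 2.1]{FIW2}. The irreducible $S_n$--representation $V_\alpha$, for $\alpha\vdash n$, is generated by a Young symmetrizer, a nonzero vector fixed by the row group of a tableau of shape $\alpha$. We also view $V_\alpha$ as a $B_n$--representation through $B_n\to S_n$. If $\varepsilon$ denotes the product of the signs, the irreducible $B_n$--representations are
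$$V_{(\alpha,\beta)}=\Ind_{B_{|\alpha|}\times B_{|\beta|}}^{B_n}V_\alpha\boxtimes(V_\beta\otimes\varepsilon),\qquad|\alpha|+|\beta|=n.$$

\begin{defn}{\bf (Weight; Stability degree).}
Let $V$ be an $\FI_A$-- or $\FI_{BC}$--module. It has \emph{weight $\leq d$} if, for every constituent $V_\alpha$ or $V_{(\alpha,\beta)}$ of every $V_n$, the first row of $\alpha$ has length at least $n-d$.

Let $(V_{a+m})_{G_m}$ denote the coinvariants of the subgroup $1\oplus G_m$. The inclusions induce $G_a$--equivariant maps
$$T_{a,m}:(V_{a+m})_{G_m}\longrightarrow(V_{a+m+1})_{G_{m+1}}.$$
The module has \emph{stability degree $\leq s$} if $T_{a,m}$ is bijective for all $a\geq0$ and $m\geq s$.
\end{defn}

\begin{defn}{\bf (Support).}
A vector in a $G_n$--representation is \emph{supported on} $S\subseteq[n]$ if it is fixed by every element that fixes $S$ pointwise. The representation is \emph{$d$--supported} if it is spanned by vectors that are each supported on a set of at most $d$ letters.
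\end{defn}

\begin{lem}\label{Basic}{\bf (Two consequences of finite generation).}
Let $V$ be a finitely generated $\FI_A$-- or $\FI_{BC}$--module.
\begin{enumerate}
\item[(a)] If $V$ is generated in degree $\leq d$, or has weight $\leq d$, then every $V_n$ is $d$--supported.
\item[(b)] For each fixed $a$, the map $T_{a,m}$ is bijective for all large $m$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Basic}]
(a) A vector $f_*v$ is supported on the letters in the image of $f$, which settles the first case. For the second, the Young symmetrizer gives a nonzero vector in $V_\alpha$ or $V_{(\alpha,\beta)}$ supported on the letters outside the first row of $\alpha$. There are at most $d$ such letters, and the translates of this vector span the irreducible representation.

(b) Let $m$ be at least the degree of every generator $v$. A morphism $f$ from the degree of $v$ to $\mathbf{a+m+1}$ omits one of the last $m+1$ letters. After permuting those letters, which does not change the class of $f_*v$ in the coinvariants, $f$ factors through $I_{a+m}$. So $T_{a,m}$ is onto. A sequence of surjections between finite-dimensional spaces is eventually bijective.
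\end{proof}

\subsection{Induction from $\FI_D$ to $\FI_{BC}$}

\begin{defn}\label{DefnInd}{\bf (Induction).}
For an $\FI_D$--module $V$, the $\FI_{BC}$--module $\Ind V=\Ind_D^{BC}V$ is presented as follows. In degree $n$ it is spanned by symbols $f\otimes v$, linear in $v\in V_r$, where $f:\br\to\bn$ is in $\FI_{BC}$. The relations are
$$f\otimes g_*v=fg\otimes v\qquad\text{for $g$ in $\FI_D$},$$
and morphisms act by composition with $f$. The \emph{unit} is the $D_n$--equivariant map $\eta_n:V_n\to(\Ind V)_n$, $v\mapsto\mathrm{id}\otimes v$. The \emph{weight} of $V$ is defined to be that of $\Ind V$.
\end{defn}

The unit carries a generating set of $V$ to a generating set of $\Ind V$.

\section{The character polynomials}

We prove the following two theorems together, in five steps. The first four treat types A and B/C, and the fifth reduces type D to type B/C.

\begin{thm}\label{Existence}{\bf (Existence of character polynomials).}
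If $V$ is an $\FIW$--module over $k$ finitely generated in degree $\leq d$, then exactly one character polynomial $F_V$ agrees with the character of $V_n$ for all large $n$. Its degree is at most $d$.
\end{thm}

\begin{thm}\label{Range}{\bf (The stable range).}
Let $V$ be a finitely generated $\FIW$--module over $k$ of weight $\leq d$. Then $\deg F_V\leq d$.
\begin{enumerate}
\item In types A and B/C, if $V$ has stability degree $\leq s$, then $F_V$ is the character of $V_n$ for all $n\geq s+d$.
\item In type D, if $\Ind V$ has stability degree $\leq s$, then $F_V$ is the character of $(\Ind V)_n$ for all $n\geq s+d$, and of $V_n$ for all $n\geq s+d+2$.
\end{enumerate}
\end{thm}

Uniqueness holds in all three types because
\begin{equation}\label{Unique}
\text{a character polynomial that vanishes on $\W_n$ for all large $n$ is zero.}
\end{equation}
Indeed, every assignment of large even integers to its finitely many variables is realized by an element of some $\W_n$ with $n$ large, so the polynomial vanishes on a product of infinite sets.

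\subsection{Averages and local class functions}

Let $\cP_d$ be the finite-dimensional space of character polynomials of degree $\leq d$. For $k$--valued functions on the groups $G_n$, put
$$\langle\psi,\phi\rangle_n=\frac1{|G_n|}\sum_{w\in G_n}\psi(w)\phi(w),\qquad(A_m\psi)(g)=\frac1{|G_m|}\sum_{h\in G_m}\psi(g\oplus h).$$
For $g\in G_a$, put
$$N_g=\prod_r\binom{X_r}{X_r(g)}\binom{Y_r}{Y_r(g)}.$$
The value $N_g(w)$ counts the $w$--invariant sets of $a$ letters on which $w$ has the signed cycle type of $g$. Up to nonzero scalars, the leading terms of the $N_g$ with $g\in G_a$ are all the monomials of degree $a$. Hence the $N_g$ with $a\leq d$ span $\cP_d$.

\begin{lem}\label{Average}{\bf (Step 1: Inner products are averages).}
Let $g\in G_a$, and let $\kappa_g>0$ be the proportion of $G_a$ conjugate to $g$. For $n\geq a$ and every class function $\psi$ on $G_n$,
$$\langle\psi,N_g\rangle_n=\kappa_g\,(A_{n-a}\psi)(g).$$
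\end{lem}

\begin{proof}[Proof of Lemma \ref{Average}]
By conjugation, each of the $\binom na$ sets of $a$ letters contributes the same amount to $\sum_w\psi(w)N_g(w)$. The set $[a]$ contributes $\kappa_g|G_a|\sum_{h\in G_{n-a}}\psi(g\oplus h)$. Now divide by $|G_n|=\binom na|G_a||G_{n-a}|$.
\end{proof}

\begin{defn}{\bf (Local functions).}
For $S\subseteq[n]$ and $u\in G_n$, let
$$C(S,u)=\{w\in G_n\;:\;w|_S=u|_S\}.$$
A function on $G_n$ is \emph{$d$--local} if it is a linear combination of indicator functions of sets $C(S,u)$ with $|S|\leq d$.
\end{defn}

Every element of $\cP_d$ is $d$--local, since whether a set $S$ is counted by $N_g(w)$ depends only on $w|_S$. The character of a $d$--supported representation is also $d$--local. To see this, choose a basis of vectors $v_i$ supported on sets $S_i$ of size at most $d$. Then $wv_i$, and so the $i$th diagonal entry of $w$, depends only on $w|_{S_i}$.

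\begin{lem}\label{Key}{\bf (Step 2: Polynomials detect local class functions).}
If $\psi$ is a $d$--local class function on $G_n$ and $\langle\psi,P\rangle_n=0$ for all $P\in\cP_d$, then $\psi=0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Key}]
The form $\langle\,,\rangle_n$ is positive definite on the rational span of the indicator functions. Its Gram determinant is therefore nonzero, and it is nondegenerate on their $k$--span. So it suffices to show that $\psi$ sums to zero over every $C(S,u)$ with $|S|\leq d$. We use induction on the size of the set of letters involved,
$$R=S\cup\{\,|u(x)|\;:\;x\in S\,\}.$$

If $R=S$, then $C(S,u)$ is conjugate to $g\oplus G_{n-a}$ for some $g\in G_a$, where $a=|S|$. The sum vanishes by Lemma \ref{Average}.

Otherwise choose $x\in S$ with $y=|u(x)|\notin S$. Split $C(S\setminus\{x\},u)$ into nonempty parts $C_z$ according to the value $z=w(x)$. The whole set involves only letters of $R\setminus\{y\}$, and so does each part with $|z|\in R\setminus\{y\}$. By induction $\psi$ sums to zero over each of these, and hence over the union of the remaining parts. One remaining part is $C(S,u)$. Every remaining part $C_z$ is conjugate to it, by an element that fixes $R\setminus\{y\}$ pointwise and sends $u(x)$ to $z$. Thus a positive multiple of the sum over $C(S,u)$ is zero.
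\end{proof}

\subsection{Character polynomials in types A and B/C}

\begin{proof}[Proof of Theorems \ref{Existence} and \ref{Range} in types A and B/C]
Let $\chi$ be the function on $\coprod_nG_n$ given by the characters of the $V_n$. Under the hypothesis of either theorem, $\chi$ is $d$--local on each $G_n$ by Lemma \ref{Basic}(a). Averaging over $1\oplus G_m$ projects onto the invariants, which are isomorphic to the coinvariants, so
\begin{equation}\label{Trace}
(A_m\chi)(g)=\Tr\big(g\;\big|\;(V_{a+m})_{G_m}\big)\qquad\text{for }g\in G_a.
\end{equation}

\noindent{\bf (Step 3: Existence).} Lemma \ref{Average} with $\psi=1$ shows that, for $P,Q\in\cP_d$, the number $\langle P,Q\rangle_n=\langle1,PQ\rangle_n$ does not depend on $n\geq2d$. By \eqref{Unique}, this stable form is positive definite on the polynomials in $\cP_d$ with rational coefficients. It is therefore nondegenerate on $\cP_d$.

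By Lemma \ref{Average}, Equation \eqref{Trace} and Lemma \ref{Basic}(b), the functional $\langle\chi,-\rangle_n$ on $\cP_d$ is also independent of $n$ for large $n$. Let $F\in\cP_d$ represent it with respect to the stable form. For large $n$, the $d$--local class function $\chi-F$ on $G_n$ is orthogonal to $\cP_d$, so it vanishes by Lemma \ref{Key}. Thus $F_V=F$ exists and has degree $\leq d$.

\medskip
\noindent{\bf (Step 4: The stable range).} Suppose that $V$ has stability degree $\leq s$, and let $m\geq s$. By \eqref{Trace} we have $A_m\chi=A_s\chi$ on every $G_a$. By Step 3 it follows that $A_mF=A_sF$ on $G_a$ for all large $a$. Both sides are character polynomials, since cycle counts add under $\oplus$. So \eqref{Unique} gives $A_mF=A_sF$ on every $G_a$.

Hence $A_m(\chi-F)$ is independent of $m\geq s$. It is zero for large $m$ by Step 3, and so it is zero for all $m\geq s$. If $n\geq s+d$, then $n-a\geq s$ for all $a\leq d$, and Lemma \ref{Average} shows that $\chi-F$ is orthogonal to $\cP_d$ on $G_n$. By Lemma \ref{Key}, $\chi=F$ on $G_n$.
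\end{proof}

\subsection{Character polynomials in type D}

The categories $\FI_D$ and $\FI_{BC}$ have the same non-invertible morphisms. So $V_n$ and $(\Ind V)_n$ agree as soon as the latter needs no new generators or relations in degree $n$, and we can test this on coinvariants.

\begin{lem}\label{Unit}{\bf (Step 5: Comparing $V$ with $\Ind V$).}
Let $V$ be an $\FI_D$--module, let $U=\Ind V$, and let $n=d+m+2$ with $d,m\geq0$. Suppose that $U_{n-1}$ and $U_n$ are $d$--supported, and that the maps $T_{d,m}$ and $T_{d+1,m}$ of $U$ are bijective. Then $\eta_n:V_n\to U_n$ is bijective.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Unit}]
Define an $\FI_{BC}$--module $L$ by the presentation in Definition \ref{DefnInd}, using only the spaces $V_r$ with $r<n$. The natural map $q:L\to U$ is bijective in degrees below $n$. We first show that $q_n$ is bijective.

Let $\iota_i:\mathbf{n-1}\to\bn$ be the increasing map that omits $\pm i$. The subspaces $L^i=(\iota_i)_*L_{n-1}$ span $L_n$. If $v$ is supported on $S$, then $(\iota_i)_*v$ is supported on $\iota_i(S)\cup\{i\}$. So $L_n$, like $U_n$, is $(d+1)$--supported. By Maschke's theorem the kernel and cokernel of $q_n$ are quotients of these two representations. Each, if nonzero, therefore contains a nonzero vector fixed by $H=1\oplus B_{m+1}$, the pointwise stabilizer of $[d+1]$. It thus suffices to show that the second map in
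$$(L_{n-1})_{B_m}\longrightarrow(L_n)_H\longrightarrow(U_n)_H$$
is bijective. The composite is the bijection $T_{d+1,m}$, so we need only show that the first map is onto. That is, the image of each $L^i$ in $(L_n)_H$ should lie in the image of $L^n$.
\begin{itemize}
\item If $i>d+1$, this holds because $\iota_i\in H\iota_n$.
\item If $i\leq d+1$, then $\iota_i$ carries the last $m+1$ letters to the last $m+1$ letters, and so induces a map $(L_{n-1})_{B_{m+1}}\to(L_n)_H$. Since $T_{d,m}$ is onto, $L^i$ has the same image in $(L_n)_H$ as $(\iota_iI_{n-2})_*L_{n-2}$. The latter space lies in $L^n$, because $\iota_iI_{n-2}$ omits the letter $n$.
\end{itemize}
So $q_n$ is bijective.

Every $f:\br\to\bn$ with $r<n$ lies in $\FI_D$. Hence $p(f\otimes v)=f_*v$ defines a map $p:L_n\to V_n$ with $\eta_np=q_n$, and it remains to show that $p$ is onto. Define a surjection $U_n\to V_n/p(L_n)$ by sending $f\otimes v$ to the class of $f_*v$ if $f$ is in $\FI_D$, and to $0$ if $f\in B_n\setminus D_n$. This respects the relations: the two sides of $f\otimes g_*v=fg\otimes v$ fall under different cases only when $f\in B_n\setminus D_n$ and $g$ is not invertible, and then both go to $0$. The surjection kills $q_n(L_n)=U_n$, so $p(L_n)=V_n$.
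\end{proof}

\begin{proof}[Proof of Theorems \ref{Existence} and \ref{Range} in type D]
The $\FI_{BC}$--module $U=\Ind V$ is finitely generated, and it is generated in degree $\leq d$ or has weight $\leq d$. So it has a character polynomial $F_U$ of degree $\leq d$. By Lemmas \ref{Basic} and \ref{Unit}, $\eta_n$ is bijective for all large $n$, and we may take $F_V=F_U$. If $U$ has stability degree $\leq s$, then $F_U$ is the character of $U_n$ for $n\geq s+d$, and Lemma \ref{Unit} applies for every $n\geq s+d+2$.
\end{proof}

\section{Some examples in type D}\label{SectionExamples}

This section shows that the change to the range in type D is necessary. It is not used in the proofs above.

We compute induced modules as follows. Suppose that the $\FI_D$--module $V$ is generated by $V_r$, so that it vanishes in lower degrees. By Definition \ref{DefnInd}, $(\Ind V)_r=\Ind_{D_r}^{B_r}V_r$, and $\eta_n$ is onto for $n>r$. An $\FI_D$--map $\phi$ from $V$ to an $\FI_{BC}$--module $U$ extends to
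$$\tilde\phi:\Ind V\longrightarrow U,\qquad f\otimes v\longmapsto f_*\phi(v),$$
with $\tilde\phi\eta=\phi$. So for $n>r$, the map $\tilde\phi_n$ has the same image as $\phi_n$, and its kernel is $\eta_n(\ker\phi_n)$.

\begin{ex}{\bf (Failure at $n=s+d$).}
Let $U_n=k^n$ be the signed permutation representation for $n\geq2$, and let $U_0=U_1=0$. The module $U$ has weight $1$. It has stability degree $\leq1$, since for $m\geq1$ the coordinate projection identifies $(U_{a+m})_{B_m}$ with $k^a$.

The line $V_2=k(e_1+e_2)$ is $D_2$--invariant, and generates a sub--$\FI_D$--module $V$ with $V_n=U_n$ for $n\geq3$. The inclusion extends to an isomorphism $\Ind V\cong U$: in degree $2$ it is a surjection between planes, and in higher degrees the observation above applies. Thus we may take $s=d=1$, and $F_V=X_1-Y_1$. This polynomial takes the value $2$ at the identity of $D_2$, whereas $\dim V_2=1$.
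\end{ex}

For the second example we use three classical facts \cite[Chapters 5 and 6]{GP}. If $\alpha\neq\beta$, then $V_{(\alpha,\beta)}$ and $V_{(\beta,\alpha)}$ restrict to the same irreducible $D_n$--representation. The restriction of $V_{(\alpha,\alpha)}$ is a sum of two irreducible representations of equal dimension, neither of which extends to $B_n$. The restriction of $V_{(\alpha,\beta)}$ to $B_{n-1}$ is the sum over all ways to remove one box from $\alpha$ or from $\beta$.

\begin{ex}\label{SharpExample}{\bf (Failure at $n=s+d+1$).}
Let $U_n=0$ for $n<3$, and let $U_n=\bigwedge^2k^n\oplus K_n$ for $n\geq3$, where $B_n$ permutes and negates the variables in
$$K_n=\Big\{\sum_{i\neq j}c_{ij}x_ix_j^2\;:\;\sum_{j\neq i}c_{ij}=0\text{ for each }i\Big\}.$$
The two summands are $V_{((n-2),(1,1))}$ and $V_{((n-2,1),(1))}$, of dimensions $\binom n2$ and $n(n-2)$. So $U$ is an $\FI_{BC}$--module of weight $2$.

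For $m\geq1$, setting $e_j=0$ and $x_j=0$ for $j>a$ defines a $B_m$--invariant map
$$U_{a+m}\longrightarrow{\textstyle\bigwedge^2}k^a\oplus\operatorname{span}\{x_ix_j^2\;:\;i,j\leq a,\ i\neq j\}.$$
This map is bijective on the $B_m$--invariants. Indeed, both sides vanish if $a+m<3$. Otherwise the invariants of the first summand are $\bigwedge^2k^a$. An invariant of the second has $c_{ij}=0$ for $i>a$, and for $i\leq a$ its coefficients $c_{ij}$ with $j>a$ share one value, which the condition $\sum_jc_{ij}=0$ determines. These identifications of the coinvariants commute with $T_{a,m}$, so $U$ has stability degree $\leq1$.

Let $E$ be one of the two $3$--dimensional summands of the restriction of $V_{((1,1),(1,1))}$ to $D_4$. Define an $\FI_D$--module $Z$ by $Z_3=Z_4=E$ and $Z_n=0$ otherwise. Here $D_3$ acts by restriction, and a morphism $\mathbf3\to\mathbf4$, which is $wI_3$ for a unique $w\in D_4$, acts as $w$. By the facts above, $\bigwedge^2k^3$, $K_3$ and $Z_3$ are isomorphic irreducible $D_3$--representations. Let $V\subseteq U\oplus Z$ be the sub--$\FI_D$--module generated by a diagonal copy $V_3$ of this representation.

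For $n\geq4$, the nonzero spaces among $\bigwedge^2k^n$, $K_n$ and $Z_n$ are irreducible $D_n$--representations of distinct dimensions, and $V_n$ projects nontrivially to each. Hence
$$V_4=U_4\oplus E,\qquad V_n=U_n\quad\text{for }n\geq5.$$
Let $\phi:V\to U$ be the projection. Then $\tilde\phi_n$ is bijective for $n\geq5$. The map $\tilde\phi_3$ projects onto both of the nonisomorphic irreducible summands of $U_3$, so it is a surjection between spaces of dimension $6$. Finally, $\tilde\phi_4$ is onto, and its kernel $\eta_4(E)$ is a $B_4$--representation. Since $E$ is irreducible and does not extend to $B_4$, this kernel is zero.

Thus $\Ind V\cong U$, and we may take $s=1$ and $d=2$. At $n=4=s+d+1$, the value of $F_V$ at the identity is $\dim U_4=14$, whereas $\dim V_4=17$. Moreover $\eta_4$ is not injective, although $V$ is generated in degree $3$.
\end{ex}

\end{document}
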